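\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fourier uniformity of Hecke eigenvalues]{Fourier uniformity of $GL(2)$ Hecke eigenvalues in almost all intervals of length $X^{1/4+\eps}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_f(n)$ be the normalised Hecke eigenvalues of a holomorphic or Maass cusp form for $SL(2,\mathbb Z)$. We obtain two estimates for short exponential sums.
\begin{enumerate}
\item If $X^{1/4+\eta}\le H\le X$ with $\eta>0$, then for some $\delta=\delta(\eta)>0$
\[
\int_X^{2X}\sup_{\alpha}\Big|\sum_{x<n\le x+H}\lambda_f(n)e(n\alpha)\Big|\,dx\ll_{f,\eta}HX^{1-\delta}.
\]
The known bounds for individual intervals give such a saving for $H\ge X^{2/5+\eta}$.
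\item For smoothed sums of length between $X^{2/3+\eta}$ and $X^{1-\eta}$, the fourth moment over $x$ and $\alpha$ shows square-root cancellation.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a fixed cuspidal Hecke eigenform of level one, holomorphic or Maass, with normalised eigenvalues $\lambda_f(n)$. Write $e(z)=e^{2\pi iz}$ and
\[
S(x,H;\alpha)=\sum_{x<n\le x+H}\lambda_f(n)e(n\alpha).
\]
On average over $x\in[X,2X]$ the trivial bound for this sum is $HX^{\eps}$. The local Fourier uniformity problem asks for cancellation in almost all intervals when $\alpha$ may be chosen separately in each interval. We want to save a power of $X$, with $H$ as small as possible.

\begin{theorem}\label{thm1}
Let $X^{1/4}\le H\le X^{1/3}$. For every $\eps>0$,
\[
\frac1X\int_X^{2X}\sup_{\alpha\in\mathbb R}|S(x,H;\alpha)|^2\,dx\ll_{f,\eps}H^2X^{\eps}\Big(\frac{X}{H^4}\Big)^{1/7}.
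\]
\end{theorem}

\begin{corollary}\label{cor1}
Let $0<\eta\le1/12$ and $\delta<2\eta/7$. For $X^{1/4+\eta}\le H\le X$,
\[
\int_X^{2X}\sup_{\alpha\in\mathbb R}|S(x,H;\alpha)|\,dx\ll_{f,\eta,\delta}HX^{1-\delta}.
\]
\end{corollary}

\begin{corollary}\label{cor2}
Let $X^{1/4}\le H\le X^{1/3}$. Let $\varphi\in C^2[X,2X]$ be real with $|\varphi''|\le H^{-2}$, and let $\xi_1,\xi_2$ be any sequences bounded by $1$. Then the sums
\[
\sum_{X<n\le2X}\lambda_f(n)e(\varphi(n)),\qquad
\frac1H\sum_{1\le h\le H}\ \sum_{X<n\le2X}\lambda_f(n)\xi_1(n+h)\xi_2(n+2h)
\]
are both $O_{f,\eps}\big(X^{1+\eps}(X/H^4)^{1/14}\big)$.
\end{corollary}

The proof uses a fourth moment estimate for longer sums. By Parseval's identity and the Rankin--Selberg asymptotic, it is sharp up to the factor $X^\eps$.

\begin{theorem}\label{thm2}
Fix $W\in C_c^\infty(\mathbb R)$ and $\eta>0$. For $X^{2/3+\eta}\le Y\le X^{1-\eta}$ put
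\[
S_Y(x,\alpha)=\sum_{n\ge1}\lambda_f(n)e(n\alpha)W\Big(\frac{n-x}{Y}\Big).
\]
Then
\[
\int_{X/2}^{3X}\int_0^1|S_Y(x,\alpha)|^4\,d\alpha\,dx\ll_{f,W,\eta,\eps}X^{1+\eps}Y^2.
\]
\end{theorem}

We review the earlier work. J.~R.~Wilton \cite{W} showed that the long sum $S(0,X;\alpha)$ is $O(X^{1/2}\log X)$ uniformly in $\alpha$. This gives cancellation once $H\ge X^{1/2+\eta}$. Shorter sums can be treated by the transformation method of M.~Jutila \cite{J}, which led to the following result.

\begin{theorem}[A.-M.~Ernvall-Hyt\"onen and K.~Karppinen \cite{EK}]
Let $f$ be holomorphic and $x^{2/5}\le H\le x^{5/8}$. Uniformly in $\alpha$,
\[
S(x,H;\alpha)\ll_{f,\eps}H^{1/6}x^{1/3+\eps}.
\]
\end{theorem}

This is non-trivial for $H\ge x^{2/5+\eta}$. An analogue for Maass forms is due to J.~J\"a\"asaari and E.~V.~Vesalainen \cite{JV}. Moments over $x$ have been studied for a fixed rational $\alpha$ (see \cite{EV}), but they do not control the supremum over $\alpha$.

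For the Liouville function, K.~Matom\"aki, M.~Radziwi\l\l\ and T.~Tao \cite{MRT} proved local Fourier uniformity for $H\ge X^\eta$, with a saving $o(1)$. In joint work with X.~Shao and J.~Ter\"av\"ainen \cite{MRSTT} they obtained much stronger savings for $H\ge X^{1/3+\eta}$. After subtracting suitable approximants, they save any power of $\log X$ for $\mu$ and $\Lambda$, and a power of $X$ for $d_k$.

To our knowledge, no power saving was known for $\lambda_f$ with $H\le X^{1/3}$. Theorem \ref{thm1} reaches $X^{1/4+\eta}$. One expects Corollary \ref{cor1} to hold, with some $\delta>0$, for all $H\ge X^\eta$. We do not prove this. The exponent $1/4$ corresponds to the Weyl barrier, since Corollary \ref{cor2} gives cancellation against every phase with $|\varphi''|\le TX^{-2}$ and $T\le X^{3/2-\eta}$. This is the range obtained in \cite{J,AHLQ} for smooth phases under non-degeneracy hypotheses. It has been exceeded for special phases in \cite{HMQ}.

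Several ingredients of the proof are borrowed. Applying Voronoi summation to each short piece of a sum is Jutila's idea \cite{J}. Averaging over freely chosen prime moduli before Cauchy's inequality and Poisson summation is familiar from the delta method, for instance from \cite{AHLQ}. We treat large values by the Hal\'asz--Montgomery argument \cite{M}. Lemma \ref{spacing} is a simple instance of the first spacing problem in the method of Bombieri and Iwaniec \cite{BI}. The new point is that Theorem \ref{thm2} forces the extremal frequencies to spread out, and this removes most of the off-diagonal terms.

\section{Sketch of the proof}

Cut $[X,2X]$ into intervals of length $H$, located at $x_j=jH$. Let $\alpha_j$ be the worst frequency on the $j$-th interval and $S_j$ the corresponding sum. We must save a power of $X$ in the trivial bound
\[
\mathcal M:=\sum_j|S_j|^2\ll XH.
\]
In this sketch we drop factors $X^\eps$ and suppose that $|S_j|\approx H$ for all $j$. Let $C$ be a small power of $X$, and put $Y=XC/H$.

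\smallskip
\noindent\textbf{Step 1- Applying the fourth moment bound:}
Suppose that many of the points $(x_j,\alpha_j)$ lie in one box of size $Y\times H^{-1}$. Then the $L^2$-mass of $S_Y(x,\cdot)$ concentrates on a short arc. Theorem \ref{thm2} rules this out on average. So a typical point shares its box with only $Y/H^2$ others, instead of the possible $Y/H$.

\smallskip
\noindent\textbf{Step 2- Applying Voronoi summation:}
For each prime $c\asymp C$ we write $\alpha_j=(a+\theta)/c$ with $\theta\asymp1$. Voronoi summation turns $S_j$ into a sum over an interval of length $Y$, again at height about $X$, with weights of size $H/\sqrt{CX}$. Nothing is saved yet, but we now have about $C$ expressions for each $S_j$.

\smallskip
\noindent\textbf{Step 3- Applying Cauchy's inequality:}
We average these expressions over $c$, sum over $j$, and remove the Hecke eigenvalues.

\smallskip
\noindent\textbf{Step 4- Applying Poisson summation:}
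The diagonal terms save $C$. Two other dual sums correlate only if their positions agree to within $Y$ and their frequencies to within $1/H$. By Step 1 this is rare, and we obtain
\[
\mathcal M^2\ll\frac{X^2H^2}{C}+C^{1/2}X^{5/2}.
\]
This improves the trivial bound when $H$ exceeds $X^{1/4}$ by a power of $X$.

\section{Preliminaries}

We write $\|t\|$ for the distance from $t$ to $\mathbb Z$. The parameter $X$ is large and $\eps>0$ is small. A quantity is \emph{negligible} if it is $O_A(X^{-A})$ for every $A$. Implied constants may depend on $f$, $\eta$, $\eps$ and on fixed weight functions.

\subsection{Holomorphic cusp forms}
If $f$ has weight $k$, then $f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e(nz)$. In this case we set
\[
\mathcal J_+=2\pi i^kJ_{k-1},\qquad\mathcal J_-=0.
\]

\subsection{Maass cusp forms}
If $f$ has Laplace eigenvalue $1/4+r^2$ and parity $\epsilon_f=\pm1$, we set
\[
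\mathcal J_+=-\frac{\pi}{\cosh\pi r}(Y_{2ir}+Y_{-2ir}),\qquad
\mathcal J_-=4\epsilon_f\cosh(\pi r)K_{2ir}.
\]
For both kinds of form, the Voronoi formula \cite[Appendix A]{KMV} states that
\[
\sum_{n\ge1}\lambda_f(n)e\Big(\frac{an}{c}\Big)g(n)
=\frac1c\sum_\pm\sum_{m\ge1}\lambda_f(m)e\Big(\mp\frac{\bar am}{c}\Big)\int g(y)\mathcal J_\pm\Big(\frac{4\pi\sqrt{my}}{c}\Big)dy
\]
when $a\bar a\equiv1\pmod c$ and $g\in C_c^\infty(0,\infty)$. The kernel $\mathcal J_-$ decays exponentially. For $z\ge1$ we have
\[
\mathcal J_+(4\pi z)=z^{-1/2}\sum_\pm e(\pm2z)U_\pm(z),\qquad z^\nu U_\pm^{(\nu)}(z)\ll_\nu1.
\]
This gives the form of the formula that we use.

\begin{lemma}\label{voronoi}
Fix $\eta>0$. Let $c\le X^{1/2-\eta}$ and $(a,c)=1$. Let $g\ll1$ be smooth and supported in $[X/5,5X]$. Up to a negligible error, $\sum_n\lambda_f(n)e(an/c)g(n)$ equals
\[
\frac1{\sqrt c}\sum_\pm\sum_{m\ge1}\frac{\lambda_f(m)}{m^{1/4}}e\Big(-\frac{\bar am}{c}\Big)
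\int\frac{g(y)}{y^{1/4}}U_\pm\Big(\frac{\sqrt{my}}{c}\Big)e\Big(\pm\frac{2\sqrt{my}}{c}\Big)dy.
\]
\end{lemma}

\subsection{Some lemmas}
The Hecke property enters only through the next bound. It follows from Rankin--Selberg theory for the symmetric square lift \cite{GJ}, and in the holomorphic case also from Deligne's bound.

\begin{lemma}\label{moments}
For $x\ge1$ we have $\sum_{n\le x}\big(|\lambda_f(n)|^2+|\lambda_f(n)|^4\big)\ll x^{1+\eps}$.
\end{lemma}

We also need two standard estimates for oscillatory integrals. The first is repeated integration by parts, and the second is van der Corput's second derivative test.

\begin{lemma}\label{osc}
Let $w$ be smooth and supported in an interval of length $\ell$, with $w^{(\nu)}\ll_\nu1$ for all $\nu\ge0$. Let $\phi$ be real and smooth on that interval.
\begin{enumerate}
\item If $B\ge1$, $|\phi'|\gg B$ and $\phi^{(\nu)}\ll_\nu B$ for $\nu\ge2$, then $\int w\,e(\phi)\ll_A\ell B^{-A}$.
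\item If $|\phi''|\gg B>0$, then $\int w\,e(\phi)\ll\ell B^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{spacing}
Let $M\ge2$ and $D\ge1$. Let $\mathcal N$ be the set of quadruples of positive integers $m_1,\dots,m_4\le M$ with
\[
|m_1+m_2-m_3-m_4|\le D,\qquad
|\sqrt{m_1}+\sqrt{m_2}-\sqrt{m_3}-\sqrt{m_4}|\le DM^{-1/2}.
\]
Then
\[
\sum_{\mathcal N}\ \prod_{\nu=1}^4\frac{|\lambda_f(m_\nu)|}{m_\nu^{1/4}}\ll D^2M^{1+\eps}.
\]
\end{lemma}

\begin{proof}
The squares of $\sqrt{m_1}+\sqrt{m_2}$ and $\sqrt{m_3}+\sqrt{m_4}$ differ by $O(D)$. Hence $\sqrt{m_1m_2}-\sqrt{m_3m_4}\ll D$ and $m_1m_2-m_3m_4\ll DM$. Since also $(m_1+m_2)^2-(m_3+m_4)^2\ll DM$, we get
\[
(m_1-m_2)^2-(m_3-m_4)^2\ll DM.
\]
Given $(m_1,m_2)$, there are therefore $O(D)$ choices for $m_3+m_4$ and $O\big(DM/(1+|m_1-m_2|)\big)$ choices for $m_3-m_4$.

Put $b(m)=|\lambda_f(m)|^2m^{-1/2}$. Each summand is at most $b(m_1)b(m_2)+b(m_3)b(m_4)$. By symmetry the sum is
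\[
\ll D^2M\sum_{m_1,m_2\le M}\frac{b(m_1)b(m_2)}{1+|m_1-m_2|}
\ll D^2M\log M\sum_{m\le M}b(m)^2,
\]
and Lemma \ref{moments} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

In this section we assume Theorem \ref{thm2}, which is proved independently in Section \ref{sec5}. Fix a smooth function $w$ supported in $[-1,3]$ and equal to $1$ on $[0,2]$. Let $j$ run over the integers for which $x_j=jH$ lies in $[X-H,2X]$. Given $\alpha_j\in[0,1)$, put
\[
g_j(n)=w\Big(\frac{n-x_j}{H}\Big)e(n\alpha_j),\qquad S_j=\sum_n\lambda_f(n)g_j(n).
\]

\begin{proposition}\label{prop}
Let $X^{1/4}\le H\le X^{1/3}$ and $C=(H^4/X)^{1/7}$. Uniformly in the $\alpha_j$,
\[
\sum_j|S_j|^2\ll\frac{X^{1+\eps}H}{C}.
\]
\end{proposition}

For bounded $C$ this follows from Cauchy's inequality and Lemma \ref{moments}. So we assume that $C$ exceeds a large constant. With $Y=XC/H$ we have
\begin{equation}\label{sizes}
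C\le X^{1/21},\qquad X^{5/7}\le Y\le X^{3/4}.
\end{equation}
Define
\[
V=HC^{-1/2},\qquad\mathcal R=\{j:|S_j|\ge V\},\qquad\mathcal M=\sum_{j\in\mathcal R}|S_j|^2.
\]
The indices outside $\mathcal R$ contribute $O(V^2X/H)=O(XH/C)$, so it suffices to bound $\mathcal M$.

\subsection{Applying the fourth moment bound}
Partition $\mathbb R\times\mathbb R/\mathbb Z$ into \emph{boxes} $I\times J$, where $I$ is an interval of length $Y$ and $J$ is an arc of length $1/\lceil H\rceil$. For a box $\mathcal B$ put
\[
\mu(\mathcal B)=\sum_{(x_j,\alpha_j)\in\mathcal B}|S_j|^2.
\]

\begin{lemma}\label{boxes}
We have $\sum_{\mathcal B}\mu(\mathcal B)^2\ll X^{2+O(\eps)}C$.
\end{lemma}

\begin{proof}
Take $W=1$ on $[-2,2]$ in Theorem \ref{thm2}. Let $\mathcal B=I\times J$ contain some point $(x_j,\alpha_j)$, and let $x\in I$. For every such $j$ we have $W((n-x)/Y)=1$ on the support of $g_j$. Hence
\[
S_j=\int_0^1S_Y(x,\alpha)\sum_ng_j(n)e(-n\alpha)\,d\alpha.
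\]
The inner sum is $O_A\big(H(1+H\|\alpha-\alpha_j\|)^{-A}\big)$. So, with negligible error, we may restrict $\alpha$ to the $X^\eps/H$-neighbourhood $J^*$ of $J$.

Write $S_Y(x,\alpha)1_{J^*}(\alpha)=\sum_n\lambda^*(n)e(n\alpha)$ in $L^2(\mathbb R/\mathbb Z)$. Then $S_j$ differs negligibly from $\sum_n\lambda^*(n)g_j(n)$. The supports of the $g_j$ have bounded overlap, so Cauchy's inequality and Parseval's identity give
\[
\mu(\mathcal B)\ll H\int_{J^*}|S_Y(x,\alpha)|^2d\alpha+X^{-A}.
\]
By Cauchy's inequality again,
\[
\mu(\mathcal B)^2\ll X^\eps H\int_{J^*}|S_Y(x,\alpha)|^4d\alpha+X^{-A}.
\]
Average over $x\in I$ and sum over the boxes. Each $\alpha$ lies in $O(X^\eps)$ of the arcs $J^*$, so Theorem \ref{thm2} yields
\[
\sum_{\mathcal B}\mu(\mathcal B)^2\ll X^{2\eps}\frac HY\cdot X^{1+\eps}Y^2=X^{2+3\eps}C.\qedhere
\]
\end{proof}

\subsection{Applying Voronoi summation}
Let $\mathcal C$ be the set of primes in $[C,2C]$. For each $j$ and each $c\in\mathcal C$, two consecutive integers $a$ satisfy $1\le c\alpha_j-a<3$. Choose one, $a=a(j,c)$, which is prime to $c$. Put
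\begin{equation}\label{coords}
\theta=c\alpha_j-a\in[1,3),\qquad m_{j,c}=\theta^2x_j,\qquad
\omega_{j,c}=\frac{\bar a}{c}+\frac1{c\theta}\in\mathbb R/\mathbb Z.
\end{equation}
The numbers $m_{j,c}$ and $\omega_{j,c}$ describe the position and the frequency of the dual sum.

\begin{lemma}\label{dual}
Up to a negligible error,
\[
S_j=\frac{H}{\sqrt{CX}}\sum_m\lambda_f(m)\,v_{j,c}\Big(\frac{m-m_{j,c}}{Y}\Big)e\Big(-\frac{\bar am+2\sqrt{mx_j}}{c}\Big),
\]
where $v_{j,c}$ is smooth, is supported in $[-2X^\eps,2X^\eps]$, and satisfies $v_{j,c}^{(\nu)}\ll_\nu1$ for all $\nu\ge0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{voronoi} to $g(y)=w((y-x_j)/H)e(\theta y/c)$, and substitute $y=x_j+Ht$. The phase is $(\theta y\pm2\sqrt{my})/c$. Its derivative in $t$ is
\[
\frac Hc\Big(\theta\pm\sqrt{m/y}\Big),\qquad\text{where }\frac Hc\asymp\frac XY.
\]
Its higher derivatives are $O\big((H/Y)\sqrt{m/X}\big)$, and $H\le Y$. By Lemma \ref{osc}(1), the terms with the plus sign are negligible in total. So are the terms with $|m-m_{j,c}|\ge X^\eps Y$.

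We may therefore keep only the minus sign and insert a smooth cutoff in $u=(m-m_{j,c})/Y$, equal to $1$ for $|u|\le X^\eps$ and to $0$ for $|u|\ge2X^\eps$. The formula follows, with $v_{j,c}(u)$ equal to this cutoff times
\[
\sqrt{\frac Cc}\int w(t)\Big(\frac{X^2}{my}\Big)^{1/4}U_-\Big(\frac{\sqrt{my}}{c}\Big)
e\Big(\frac{\theta y-2\sqrt m(\sqrt y-\sqrt{x_j})}{c}\Big)dt.
\]
Here $m\asymp X$ and $\sqrt y-\sqrt{x_j}\ll H/\sqrt X$. Hence every $u$-derivative of the last phase is $O(YH/(cX))=O(1)$, which gives the bounds for $v_{j,c}$.
\end{proof}

\subsection{Applying Cauchy's inequality}
We have
\[
\mathcal M=\frac1{|\mathcal C|}\sum_{c\in\mathcal C}\sum_{j\in\mathcal R}\overline{S_j}\,S_j,\qquad|\mathcal C|\gg\frac C{\log C}.
\]
Substitute Lemma \ref{dual} for the last factor and take the sum over $m\ll X$ outside. Cauchy's inequality and Lemma \ref{moments} give
\begin{equation}\label{cauchy}
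\mathcal M^2\ll X^\eps\frac{H^2}{C^3}\sum_{j,j'\in\mathcal R}\ \sum_{c,c'\in\mathcal C}|S_j||S_{j'}||\mathcal T|+X^{-A},
\end{equation}
where
\[
\mathcal T=\sum_mv_{j,c}\Big(\frac{m-m_{j,c}}{Y}\Big)\overline{v_{j',c'}\Big(\frac{m-m_{j',c'}}{Y}\Big)}\,e(-\sigma m-2\tau\sqrt m).
\]
Here $a'=a(j',c')$, the number $\sigma\in(-\frac12,\frac12]$ is congruent to $\bar a/c-\overline{a'}/c'$ modulo $1$, and $\tau=\sqrt{x_j}/c-\sqrt{x_{j'}}/c'$.

\subsection{Applying Poisson summation}

\begin{lemma}\label{poisson}
If $\sigma=0$, then $c=c'$ and $\mathcal T\ll X^\eps Y(1+|j-j'|)^{-2}$. If $\sigma\ne0$, then $\mathcal T$ is negligible unless
\begin{equation}\label{close}
|m_{j,c}-m_{j',c'}|\le4X^\eps Y,\qquad\|\omega_{j,c}-\omega_{j',c'}\|\le X^{2\eps}/H.
\end{equation}
In the latter case $\sigma\ll1/C$ and $\mathcal T\ll X^{1/2+\eps}|\sigma|^{-1/2}$.
\end{lemma}

\begin{proof}
If the first condition in \eqref{close} fails, the two weights have disjoint supports. Otherwise apply Poisson summation and put $y=m_{j,c}+Yu$. We obtain
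\[
\mathcal T=Y\sum_{l\in\mathbb Z}\int v(u)\,e\big(-(\sigma+l)y-2\tau\sqrt y\big)\,du,
\]
where $v$ has bounded derivatives and support of length $O(X^\eps)$. The derivative of the phase in $u$ is $-Y(\sigma+l+\tau/\sqrt y)$. Since $\tau/\sqrt y\ll1/C$, the higher derivatives are $O(Y^2/(CX))=O(Y/H)$. As $C$ is large, Lemma \ref{osc}(1) shows that the terms $l\ne0$ are negligible in total.

Suppose that $\sigma=0$. The two fractions are reduced, so $c=c'$. Then $Y|\tau|/\sqrt y\asymp|j-j'|$, and the higher derivatives of the phase are $O(|j-j'|)$. The first assertion follows from Lemma \ref{osc}(1), or trivially if $j=j'$.

Suppose that $\sigma\ne0$. On the support of $v$ we have
\[
\frac1c\sqrt{\frac{x_j}{y}}=\frac1{c\theta}+O\Big(\frac{X^\eps}{H}\Big),
\]
and likewise for $(j',c')$. Therefore
\[
\sigma+\frac{\tau}{\sqrt y}\equiv\omega_{j,c}-\omega_{j',c'}+O\Big(\frac{X^\eps}{H}\Big)\pmod1.
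\]
If the second condition in \eqref{close} fails, Lemma \ref{osc}(1) applies with $B=Y/H\ge X^{1/3}$, and $\mathcal T$ is negligible.

If it holds, then $\sigma+\tau/\sqrt y\ll X^{2\eps}/H$, because the left side has absolute value at most $3/4$. In particular $\sigma\ll1/C$. Moreover $|\sigma|\ge1/(4C^2)$, which is much larger than $X^{2\eps}/H$ by \eqref{sizes}. Hence $|\tau|\asymp|\sigma|\sqrt X$, and the second derivative of the phase has size $Y^2|\sigma|/X$. Lemma \ref{osc}(2) gives the last assertion.
\end{proof}

\subsection{Counting the remaining terms}
The terms with $\sigma=0$ contribute
\begin{equation}\label{diag}
\ll X^{O(\eps)}\frac{H^2}{C^3}\cdot CY\mathcal M=X^{O(\eps)}\frac{XH}{C}\mathcal M
\end{equation}
to \eqref{cauchy}.

For the other terms we sort the points $(m_{j,c},\omega_{j,c})$ into boxes. Let $\mathcal D$ be a box and $\rho\in\mathbb R/\mathbb Z$ a reduced fraction with denominator $c\in\mathcal C$. Let $N(\mathcal D,\rho)$ be the sum of $|S_j|$ over those $j\in\mathcal R$ for which
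\begin{equation}\label{belongs}
\overline{a(j,c)}/c\equiv\rho\pmod1,\qquad(m_{j,c},\omega_{j,c})\in\mathcal D.
\end{equation}

\begin{lemma}\label{transfer}
We have $\sum_{\mathcal D,\rho}N(\mathcal D,\rho)^2\ll X^{2+O(\eps)}C^2V^{-2}$.
\end{lemma}

\begin{proof}
Fix $c$. By \eqref{coords}, condition \eqref{belongs} determines $a$ modulo $c$, and it determines $\theta$ up to $O(C/H)=O(Y/X)$. It therefore determines $x_j=m_{j,c}/\theta^2$ up to $O(Y)$, and $\alpha_j=(a+\theta)/c$ up to $O(1/H)$ modulo $1$. So the points $(x_j,\alpha_j)$ counted in $N(\mathcal D,\rho)$ lie in $O(1)$ boxes $\mathcal B$.

Conversely, a box $\mathcal B$ allows $O(1)$ values of $a$. For each of them it determines $\theta$ up to $O(Y/X)$, hence $m_{j,c}$ up to $O(Y)$ and $\omega_{j,c}$ up to $O(1/H)$. So each $\mathcal B$ arises from $O(1)$ pairs $(\mathcal D,\rho)$ with denominator $c$.

For $j\in\mathcal R$ we have $|S_j|\le|S_j|^2/V$. The denominator $c$ thus contributes $O\big(V^{-2}\sum_{\mathcal B}\mu(\mathcal B)^2\big)$. Sum over $c$ and apply Lemma \ref{boxes}.
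\end{proof}

Condition \eqref{close} links each box to $O(X^{3\eps})$ boxes. The fractions $\rho$ are spaced by at least $1/(4C^2)$, so for each $\rho$
\[
\sum_{0<\|\rho-\rho'\|\ll1/C}\|\rho-\rho'\|^{-1/2}\ll\sum_{1\le l\ll C}\frac C{\sqrt l}\ll C^{3/2}.
\]
We combine this with Lemma \ref{poisson} and the inequality $NN'\le N^2+N'^2$. Apart from a negligible amount, the terms with $\sigma\ne0$ contribute to \eqref{cauchy}
\begin{equation}\label{off}
\ll X^{O(\eps)}\frac{H^2}{C^3}X^{1/2}C^{3/2}\sum_{\mathcal D,\rho}N(\mathcal D,\rho)^2
\ll X^{5/2+O(\eps)}\frac{C^{1/2}H^2}{V^2}=X^{5/2+O(\eps)}C^{3/2}.
\end{equation}
From \eqref{cauchy}, \eqref{diag} and \eqref{off} we conclude that
\[
\mathcal M\ll X^{O(\eps)}\Big(\frac{XH}{C}+X^{5/4}C^{3/4}\Big).
\]
The two terms are equal, because $C^7=H^4/X$. Proposition \ref{prop} follows on renaming $\eps$.

\subsection{Removing the smooth weight}
Choose each $\alpha_j$ so that $|S_j|$ is maximal. Let $I\subset[x_j,x_j+2H]$ be an interval. We have $w((n-x_j)/H)=1$ on $I$, and $\int_0^1|\sum_{n\in I}e(-n\beta)|\,d\beta\ll\log X$. Fourier inversion therefore gives
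\begin{equation}\label{sharp}
\sup_\alpha\Big|\sum_{n\in I}\lambda_f(n)e(n\alpha)\Big|\ll|S_j|\log X.
\end{equation}
Take $I=(x,x+H]$ with $x_j\le x<x_{j+1}$, square, and integrate over $x$. Proposition \ref{prop} then proves Theorem \ref{thm1}.

For $H\le X^{1/3}$, Corollary \ref{cor1} follows by Cauchy's inequality. For larger $H$, cut $(x,x+H]$ into $\lceil HX^{-1/3}\rceil$ equal parts and apply the theorem at the scales $X$ and $2X$.

For Corollary \ref{cor2}, split the sums into the blocks $I_j=(x_j,x_{j+1}]\cap(X,2X]$. On $I_j$ the function $\varphi$ differs from a linear function by one of variation $O(1)$. By partial summation and \eqref{sharp}, the first sum over $I_j$ is $O(|S_j|\log X)$. Next put $\Xi_\nu(\alpha)=\sum_{x_j<n\le x_j+3H}\xi_\nu(n)e(n\alpha)$. The second sum over $I_j$ equals
\[
\frac1H\int_0^1\sum_{1\le h\le H}e(-h\beta)\int_0^1\sum_{n\in I_j}\lambda_f(n)e(n\alpha)\,\Xi_1(-2\alpha-\beta)\,\Xi_2(\alpha+\beta)\,d\alpha\,d\beta.
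\]
This is $O(|S_j|\log^2X)$ by \eqref{sharp}, Cauchy's inequality and Parseval's identity. Finally, Proposition \ref{prop} gives $\sum_j|S_j|\ll X^{1+\eps}C^{-1/2}$, which proves the corollary.

\section{Proof of Theorem \ref{thm2}}\label{sec5}

Take $\eps$ small in terms of $\eta$, and put
\[
K=X/Y,\qquad Q=\sqrt Y,\qquad M=KX^\eps.
\]
Then $Q\le X^{1/2-\eta/2}$, $K\ge X^\eta$ and $K/Q\le X^{-\eta}$.

\subsection{Applying Voronoi summation}
By Dirichlet's theorem, every $\alpha$ has the form $a/c+\beta$ with $(a,c)=1$, $c\le Q$ and $|\beta|\le1/(cQ)$. Apply Lemma \ref{voronoi} to $g(y)=W((y-x)/Y)e(\beta y)$, and write $x=Xu$ and $y=x+Yt$. The derivative of the phase in $t$ is $Y(\beta\pm\sqrt{m/y}/c)$.

Since $\sqrt{K/X}=1/Q$, the second term dominates when $m>M$. In that case the derivative has size $Y\sqrt{m/X}/c\ge\sqrt{m/K}$, and the higher derivatives are no larger. By Lemma \ref{osc}(1) the terms $m>M$ are negligible in total. Thus
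\[
S_Y\Big(Xu,\frac ac+\beta\Big)=\frac{Ye(\beta x)}{c^{1/2}X^{1/4}}\sum_\pm\int G_\pm(u,t)e(\beta Yt)\,dt+O(X^{-A}),
\]
where
\[
G_\pm(u,t)=\sum_{m\le M}\frac{\lambda_f(m)}{m^{1/4}}\,w^\pm_{m,c}(u,t)\,e\Big(\frac{-\bar am\pm2\sqrt{mX(u+t/K)}}{c}\Big).
\]
The weights $w^\pm_{m,c}$ do not depend on $a$ or $\beta$, and they vanish unless $t$ lies in the support of $W$. They and all their derivatives are bounded for $u\in[1/4,4]$.

\subsection{Opening the fourth power}
We treat the two signs separately. By positivity we may let $\bar a$ run over all classes modulo $c$, and $\beta$ over $\mathbb R$. We may also majorise the range of $u$ by a smooth non-negative function supported in $[1/4,4]$.

By Plancherel's theorem, the integral over $\beta$ gives a factor $1/Y$ and the condition $t_1+t_2=t_3+t_4$. The sum over $\bar a$ gives a factor $c$ and a congruence. Up to a negligible error, the integral in Theorem \ref{thm2} is therefore
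\begin{equation}\label{fourth}
\ll Y^3\sum_\pm\sum_{c\le Q}\frac1c
\sum_{\substack{m_1,\dots,m_4\le M\\ m_1+m_2\equiv m_3+m_4\ (c)}}
|\mathcal I_\pm|\prod_{\nu=1}^4\frac{|\lambda_f(m_\nu)|}{m_\nu^{1/4}},
\end{equation}
where
\[
\mathcal I_\pm=\int\!\!\int_{t_1+t_2=t_3+t_4}w^*(u,\mathbf t)\,
e\Big(\pm\frac{2\sqrt X}{c}\sum_{\nu=1}^4s_\nu\sqrt{m_\nu(u+t_\nu/K)}\Big)d\mathbf t\,du.
\]
Here $s_1=s_2=1$ and $s_3=s_4=-1$. The smooth weight $w^*$ is supported in a fixed compact set and has bounded derivatives. In particular $\mathcal I_\pm\ll1$.

\subsection{Evaluation of the integral}

\begin{lemma}\label{integral}
A term of \eqref{fourth} is negligible unless
\[
\Big|\sum_\nu s_\nu\sqrt{m_\nu}\Big|\le X^\eps K^{-1/2}\qquad\text{and}\qquad\sum_\nu s_\nu m_\nu\ll X^{2\eps}.
\]
\end{lemma}

\begin{proof}
Put $\Delta=\sum_\nu s_\nu\sqrt{m_\nu}$. The $l$-th derivative of the phase in $u$ is a non-zero constant multiple of
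\[
\frac{\sqrt X}{c}\Big(\Delta u^{1/2-l}+O_l\big(\sqrt M/K\big)\Big),
\]
and $\sqrt M/K=X^{\eps/2}K^{-1/2}$. If $|\Delta|>X^\eps K^{-1/2}$, then Lemma \ref{osc}(1) applies with $B=\sqrt X|\Delta|/c\ge X^\eps$. This proves the first condition.

Next eliminate $t_3=t_1+t_2-t_4$ and integrate over $t_1$. The derivative of the phase is
\[
\pm\frac{\sqrt X}{cK\sqrt u}\Big(\sqrt{m_1}-\sqrt{m_3}+O\big(\sqrt M/K\big)\Big).
\]
The higher derivatives have the same shape, with further powers of $1/K$. So $\mathcal I_\pm$ is negligible unless
\[
|\sqrt{m_1}-\sqrt{m_3}|\le X^\eps\big(K^{-1/2}+cK/\sqrt X\big).
\]
Multiplying by $2\sqrt M$ gives $m_1-m_3\ll X^{2\eps}(1+cK/Q)$. The same bound holds for $m_2-m_4$. Hence $d=\sum_\nu s_\nu m_\nu$ satisfies
\[
d\ll X^{2\eps}+cX^{2\eps-\eta}.
\]
If $d\ne0$, then $c\le|d|$, because $c$ divides $d$. The last term can then be absorbed on the left, and $d\ll X^{2\eps}$.
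\end{proof}

By Lemma \ref{integral} we may apply Lemma \ref{spacing} to \eqref{fourth} with $D\ll X^{2\eps}$. We obtain
\[
\int_{X/2}^{3X}\int_0^1|S_Y(x,\alpha)|^4\,d\alpha\,dx
\ll X^{O(\eps)}Y^3K\sum_{c\le Q}\frac1c\ll X^{1+O(\eps)}Y^2,
\]
which proves Theorem \ref{thm2}.

\begin{thebibliography}{99}

\bibitem{AHLQ} K.~Aggarwal, R.~Holowinsky, Y.~Lin and Z.~Qi, \emph{A Bessel delta-method and exponential sums for $GL(2)$}, Q. J. Math. 71 (2020); arXiv:1906.05485.

\bibitem{BI} E.~Bombieri and H.~Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 13 (1986), 449--472.

\bibitem{EK} A.-M.~Ernvall-Hyt\"onen and K.~Karppinen, \emph{On short exponential sums involving Fourier coefficients of holomorphic cusp forms}, Int. Math. Res. Not. (2008).

\bibitem{EV} A.-M.~Ernvall-Hyt\"onen and E.~V.~Vesalainen, \emph{On fourth and higher moments of short exponential sums related to cusp forms}, arXiv:1909.09497.

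\bibitem{GJ} S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 471--542.

\bibitem{HMQ} R.~Holowinsky, R.~Munshi and Z.~Qi, \emph{Beyond the Weyl barrier for $GL(2)$ exponential sums}, Adv. Math. 426 (2023).

\bibitem{JV} J.~J\"a\"asaari and E.~V.~Vesalainen, \emph{Exponential sums related to Maass forms}, Acta Arith. 190 (2019); arXiv:1409.7235.

\bibitem{J} M.~Jutila, \emph{Lectures on a Method in the Theory of Exponential Sums}, Tata Inst. Fund. Res. Lectures on Math. and Phys. 80, Springer, 1987.

\bibitem{KMV} E.~Kowalski, P.~Michel and J.~VanderKam, \emph{Rankin--Selberg $L$-functions in the level aspect}, Duke Math. J. 114 (2002), 123--191.

\bibitem{MRSTT} K.~Matom\"aki, M.~Radziwi\l\l, X.~Shao, T.~Tao and J.~Ter\"av\"ainen, \emph{Higher uniformity of arithmetic functions in short intervals II. Almost all intervals}, arXiv:2411.05770.

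\bibitem{MRT} K.~Matom\"aki, M.~Radziwi\l\l\ and T.~Tao, \emph{Fourier uniformity of bounded multiplicative functions in short intervals on average}, Invent. Math. 220 (2020), 1--58.

\bibitem{M} H.~L.~Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{W} J.~R.~Wilton, \emph{A note on Ramanujan's arithmetical function $\tau(n)$}, Proc. Cambridge Philos. Soc. 25 (1929), 121--129.

\end{thebibliography}
\end{document}
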